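\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof for clique immersions in $K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{clique immersion} of order $k$ in a graph consists of $k$ vertices and $\binom k2$ edge-disjoint paths, one joining each pair of them. Liu, Wang and Yang proved that, for fixed $s,t\ge2$, every $K_{s,t}$-free graph of average degree $d$ has a clique immersion of order $(1-o(1))d$. We give a short proof, in which the paths are sampled from a flow of minimum energy. It treats dense and sparse graphs alike and quotes only the K\H{o}v\'ari--S\'os--Tur\'an theorem. It also gives a strong immersion and a power saving in the error term.
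\end{abstract}

\section{Introduction}

A \emph{$K_k$-immersion} in a graph $G$ is a set of $k$ \emph{branch} vertices together with pairwise edge-disjoint paths, one between each two branch vertices. It is \emph{strong} if no branch vertex is an interior vertex of any of these paths. The following counterpart of Hadwiger's conjecture is due to Lescure and Meyniel~\cite{les-mey}, who asked for a strong immersion, and to Abu-Khzam and Langston~\cite{abu}.

\begin{conj}[\cite{abu,les-mey}]\label{conj}
Each graph $G$ has a $K_{\chi(G)}$-immersion.
\end{conj}

Much of the progress has come through degree conditions. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{devos} showed that minimum degree $200k$ forces a $K_k$-immersion. Dvo\v{r}\'ak and Yepremyan~\cite{dvo} lowered this to $11k+7$, and Gauthier, Le and Wollan~\cite{gau} to $7k+7$. For graphs with no $K_{s,t}$ subgraph, Liu, Wang and Yang~\cite{lwy} obtained the best possible leading constant, and with it an asymptotic form of Conjecture~\ref{conj}.

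\begin{theorem}[\cite{lwy}]\label{lwy}
Let $\ep>0$ and let $s,t\ge2$ be integers. If $G$ is $K_{s,t}$-free and its average degree $d(G)$ is sufficiently large in terms of $\ep,s,t$, then $G$ has a clique immersion of order at least $(1-\ep)d(G)$.
\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{lwy}. The argument yields the following stronger statement, which also answers the request in~\cite{lwy} for a better error term.

\begin{theorem}\label{main}
For all integers $2\le s\le t$ there is a constant $C$ such that every $K_{s,t}$-free graph of average degree $d>0$ has a strong clique immersion of order at least $d-Cd^{1-1/(34s)}$.
\end{theorem}

The proof in~\cite{lwy}, which is the only earlier one we know of, passes to a sublinear expander and adds paths one at a time. Its main task is to stop early paths from cutting off a branch vertex. This takes separate constructions for dense expanders, for sparse expanders with small maximum degree, and for sparse expanders with many or with few vertices of large degree. The last of these uses a further family of expanders inside the first.

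We also pass to an expander, but we then choose the paths simultaneously and allow a few of them to fail. The branch vertices then need no protecting structures, the paths may have any number of edges, and the cases disappear.

The ingredients have the following origins. The expander is found by the method of Koml\'os and Szemer\'edi~\cite{kom}, and it tolerates edge deletions as in Haslegrave, Kim and Liu~\cite{hkl}. Its polynomial rate of expansion, and the way we grow sets in it, are modelled on the bound for effective resistance of Alev, Anari, Lau and Oveis Gharan~\cite{aalo}. Minimising squared congestion, reading the congestion as a metric, and rounding at random to control intersections is a technique of Biswal, Lee and Rao~\cite{blr}, who used it to bound eigenvalues of graphs with an excluded minor. The failed paths are repaired by a greedy argument of Fox and Wei~\cite[Lemma~2.1]{fw}. We prove everything that we need from these sources.

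\medskip

Section~\ref{sec-pre} finds the expander, reduces Theorem~\ref{main} to a lemma about expanders, and outlines the proof of that lemma. The proof itself is in Section~\ref{sec-embed}.

\section{Preliminaries and notation}\label{sec-pre}

Graphs are finite and simple. We write $e(A)$ for the number of edges inside a vertex set $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A \emph{length function} on $G$ is a map $w:E(G)\to[0,\infty)$. The length of a path is the sum of the lengths of its edges, and $\dist_w(u,v)$ is the least length of a $(u,v)$-path, or $\infty$ if there is none. A single vertex counts as a path.

Throughout, $\eta$, $d$ and $N$ are real numbers with
\begin{equation}\label{param}
0<\eta\le 1/10,\qquad d\ge1/\eta,\qquad N=\eta^{-16}d.
\end{equation}
Call a graph \emph{locally sparse} if $e(A)\le\eta^2d^2$ for every set $A$ of at most $2N$ vertices. This is the only consequence of $K_{s,t}$-freeness that we use. It comes from the K\H{o}v\'ari--S\'os--Tur\'an theorem.

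\begin{lemma}[\cite{kov}]\label{kst}
For all integers $2\le s\le t$ there is $c\ge1$ such that every $K_{s,t}$-free graph on $m$ vertices has at most $cm^{2-1/s}$ edges.
\end{lemma}

\subsection{Sublinear expander}

\begin{defn}
A graph $G$ on $n$ vertices is an \emph{$(\eta,d)$-expander} if $n\ge N$, $e(G)\ge(\frac12-\eta^2)dn$, and
\begin{equation}\label{expansion}
e(A,V(G)\setminus B)+\frac d2\,|B\setminus A|\ \ge\ 5d^{5/4}|A|^{3/4}
\end{equation}
whenever $A\subseteq B\subseteq V(G)$ and $N\le|A|\le n/2$.
\end{defn}

\begin{lemma}\label{lem-expander}
Every graph $G$ with at least $N$ vertices and $d(G)\ge d$ has a subgraph that is an $(\eta,d)$-expander.
\end{lemma}

\begin{proof}
Put $g(x)=dx/2-20d^{5/4}x^{3/4}$. Let $V$ be a smallest vertex set with $|V|\ge N$ and $e(V)\ge g(|V|)$. There is one, since $V(G)$ qualifies. With $n=|V|$, we have $e(V)\ge(\frac12-20\eta^4)dn\ge(\frac12-\eta^2)dn$.

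To check \eqref{expansion} in $G[V]$, let $A\subseteq B\subseteq V$ have sizes $a$ and $b$, where $N\le a\le n/2$. If $B=V$, then the left side of \eqref{expansion} is at least $da/2$, which suffices because $a\ge10^4d$. Otherwise $B$ and $V\setminus A$ are proper subsets of $V$ of size at least $N$. By minimality,
\[
g(n)\le e(V)\le e(B)+e(V\setminus A)+e(A,V\setminus B)\le g(b)+g(n-a)+e(A,V\setminus B).
\]
Since $n^{3/4}-(n-a)^{3/4}\le\frac34a(n-a)^{-1/4}\le\frac34a^{3/4}$, this gives
\[
e(A,V\setminus B)+\frac d2(b-a)\ge20d^{5/4}\left(b^{3/4}+(n-a)^{3/4}-n^{3/4}\right)\ge5d^{5/4}a^{3/4}.\qedhere
\]
\end{proof}

It is therefore enough to find the immersion in an expander.

\begin{lemma}\label{lem-immersion}
Every locally sparse $(\eta,d)$-expander has a strong clique immersion of order at least $(1-9\eta)d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be $K_{s,t}$-free with average degree $d$. Take $c$ from Lemma~\ref{kst} and set $\eta=(4cd^{-1/s})^{1/34}$. We prove the theorem with $C=10(4c)^{1/34}$, so the order required is $(1-10\eta)d$. We may assume that $\eta\le1/10$. Then $d>1$ and $\eta d\ge1$, as \eqref{param} requires. Any set of at most $2N$ vertices spans at most
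\[
c(2N)^{2-1/s}\le4c\eta^{-32}d^{2-1/s}=\eta^2d^2
\]
edges, so $G$ and its subgraphs are locally sparse. As $e(G)>d^2/2$, it follows that $G$ has more than $2N$ vertices. Now apply Lemmas~\ref{lem-expander} and~\ref{lem-immersion}.
\end{proof}

\subsection{Outline of the proof}

To prove Lemma~\ref{lem-immersion}, we take the set $T$ of the $\lceil(1-\eta)d\rceil$ vertices of largest degree. For each pair in $T$ we fix the first and last edges of its path arbitrarily, and look for the rest of the path in $G-T$. In any graph, the only possible obstacle to joining almost all of $q$ given pairs by edge-disjoint paths is a length function $w$ with $\sum_e w(e)^2\le q$ that keeps many of the pairs apart (Lemma~\ref{lem-routing}). Here $q\le d^2$. For such a $w$, expansion shows that all but $N$ vertices of $G-T$ are close to each other (Lemma~\ref{lem-diameter}), and by local sparsity few edges join $T$ to the exceptional vertices. So almost all pairs in $T$ can be joined. We then give up a few vertices of $T$ and route the missing pairs through them.

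\section{Embedding immersions in expanders}\label{sec-embed}

We begin by noting, as in~\cite{lwy}, that deleting a few vertices has little effect on the average degree.

\begin{prop}\label{densi}
If $G$ is a locally sparse $(\eta,d)$-expander on $n$ vertices and $T$ is a set of at most $d$ vertices, then $e(G-T)\ge(1-\eta)dn/2$.
\end{prop}

\begin{proof}
Partition $V(G)$ into sets of size between $d$ and $N$. There are at most $n/d$ parts, and the union of $T$ with any one part spans at most $\eta^2d^2$ edges. So at most $\eta^2dn$ edges meet $T$, and $e(G-T)\ge(\frac12-2\eta^2)dn\ge(1-\eta)dn/2$.
\end{proof}

The embedding rests on the next two lemmas.

\begin{lemma}\label{lem-routing}
Let $(a_1,b_1),\dots,(a_q,b_q)$ be pairs of vertices in any graph, with repetitions allowed. There is a length function $w$ with $\sum_ew(e)^2\le q$ such that all but at most
\[
\sigma:=\sum_{i=1}^q\min\{1,\dist_w(a_i,b_i)\}
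\]
of the pairs can be joined by pairwise edge-disjoint paths.
\end{lemma}

\begin{lemma}\label{lem-diameter}
Let $G$ be a locally sparse $(\eta,d)$-expander, let $T$ be a set of at most $d$ vertices, and let $w$ be a length function on $G-T$ with $\sum_ew(e)^2\le d^2$. Then there is a set $X$ of fewer than $N$ vertices such that $\dist_w(x,y)\le16\eta^2$ for all vertices $x,y\notin T\cup X$.
\end{lemma}

Assuming these for the moment, we build the immersion.

\begin{proof}[Proof of Lemma~\ref{lem-immersion}]
Let $G$ be the expander, let $k=\lceil(1-\eta)d\rceil\le d$, and let $T$ consist of $k$ vertices of largest degree. By Proposition~\ref{densi}, some vertex outside $T$ has degree at least $k$, and hence so does every vertex of $T$. For each $u\in T$ we may thus choose distinct neighbours $x_{uv}$ of $u$, one for each $v\in T\setminus\{u\}$.

Apply Lemma~\ref{lem-routing} in $G-T$, with one pair $(x_{uv},x_{vu})$ for each $\{u,v\}\in\binom T2$ such that $x_{uv},x_{vu}\notin T$. We obtain a length function $w$ with $\sum_ew(e)^2\le\binom k2\le d^2$, and a family of edge-disjoint paths. Extend the path for $\{u,v\}$, if there is one, by the edges $ux_{uv}$ and $x_{vu}v$ to a $(u,v)$-path $P_{uv}$. The paths $P_{uv}$ are pairwise edge-disjoint and have no interior vertex in $T$. Let $J$ be the graph on $T$ whose edges are the pairs joined in this way.

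Take $X$ from Lemma~\ref{lem-diameter}, and call $\{u,v\}\in\binom T2$ \emph{bad} if $x_{uv}$ or $x_{vu}$ lies in $T\cup X$. The ordered pairs $(u,x_{uv})$ are distinct and $|T\cup X|\le2N$, so at most $2e(T\cup X)\le2\eta^2d^2$ pairs are bad. Each bad pair was either left out when we applied Lemma~\ref{lem-routing} or contributes at most $1$ to $\sigma$. Every other pair contributes at most $16\eta^2$. Hence the number of non-edges of $J$ is at most
\[
2\eta^2d^2+16\eta^2\binom k2\le10\eta^2d^2.
\]

Let $\ell=\lceil7\eta d\rceil\le8\eta d<k$. Let $L\subseteq T$ consist of $\ell$ vertices with the most non-neighbours in $J$, and put $S=T\setminus L$. Each vertex of $S$ has at most $20\eta^2d^2/\ell\le\ell/2$ non-neighbours in $J$. For each non-edge $uv$ of $J[S]$ in turn, choose $y\in L$ such that $uy$ and $yv$ are edges of $J$ not chosen before. To see that this is possible, note that each $y$ for which $uy$ is absent or already chosen accounts for a different non-neighbour of $u$ other than $v$. The same holds with $u$ and $v$ exchanged, so at most $2(\ell/2-1)<|L|$ choices of $y$ are excluded.

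Now join $u,v\in S$ by $P_{uv}$ if $uv\in E(J)$, and otherwise by a path in $P_{uy}\cup P_{yv}$, where $y$ is the vertex chosen for $uv$. These paths form a strong clique immersion of order $|S|=k-\ell\ge(1-9\eta)d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-routing}: sampling the paths}

\begin{proof}[Proof of Lemma~\ref{lem-routing}]
The \emph{options} for an index $i$ are the $(a_i,b_i)$-paths and one more symbol $*$, which means that the pair is skipped. Given a probability distribution $p_i$ on the options for each $i$, put
\[
w_i(e)=\sum_{P\ni e}p_i(P),\qquad w(e)=\sum_iw_i(e),\qquad \Phi=\sum_ip_i(*)+\frac12\sum_ew(e)^2.
\]
By compactness, we can choose the distributions to minimise the energy $\Phi$.

Define the \emph{cost} of a path to be its length under $w$, and the cost of $*$ to be $1$. The cost of an option is the partial derivative of $\Phi$ with respect to its probability. So $p_i$ is supported on options of least cost, since otherwise moving a little probability to a cheaper option would decrease $\Phi$. This least cost is $\min\{1,\dist_w(a_i,b_i)\}$. Summing the expected costs over $i$ gives
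\[
\sigma=\sum_i\Big(p_i(*)+\sum_ew_i(e)w(e)\Big)=\sum_ip_i(*)+\sum_ew(e)^2.
\]
In particular, $\sum_ew(e)^2\le\sigma\le q$ and $\Phi\le\sigma$.

Sample an option from each $p_i$ independently. Let $Z$ be the number of skipped indices plus the number of pairs $i<j$ whose paths share an edge. Then
\[
\mathbb EZ\le\sum_ip_i(*)+\sum_e\sum_{i<j}w_i(e)w_j(e)\le\Phi\le\sigma.
\]
Fix an outcome with $Z\le\sigma$, and discard the path of $j$ whenever it shares an edge with the path of some $i<j$. The remaining paths are pairwise edge-disjoint, and at most $Z$ indices have no path.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-diameter}: growing a ball}

\begin{proof}[Proof of Lemma~\ref{lem-diameter}]
Let $n=|V(G)|$. All distances are measured by $w$ in $G-T$. We use the hypothesis on $w$ only through the fact that, for each $\theta>0$, at most $d^2/\theta^2$ edges are longer than $\theta$.

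\begin{claim}\label{grow}
If $A\subseteq V(G)\setminus T$ and $|A|\ge N$, then more than $n/2$ vertices lie within distance $3\eta^2$ of $A$.
\end{claim}

\begin{proof}
Let $R=\eta^{-4}\ge10^4$ and $A_R=A$, so that $|A_R|\ge R^4d$. For $r=R,R+1,\dots$, obtain $A_{r+1}$ from $A_r$ by adding every vertex of $G-T$ that is joined to $A_r$ by an edge of length at most $r^{-3/2}$.

Suppose that $r^4d\le|A_r|\le n/2$, and put $B=A_{r+1}\cup T$. Every edge between $A_r$ and $V(G)\setminus B$ is longer than $r^{-3/2}$, so there are at most $r^3d^2$ such edges. By \eqref{expansion},
\[
r^3d^2+\frac d2\,|B\setminus A_r|\ge5r^3d^2.
\]
Thus $|B\setminus A_r|\ge8r^3d$, and $|A_{r+1}|\ge(r^4+8r^3-1)d\ge(r+1)^4d$.

As $G$ is finite, it follows by induction that $|A_r|>n/2$ for some $r$. The distance from $A$ to any vertex of $A_r$ is at most
\[
\sum_{j\ge0}(R+j)^{-3/2}\le R^{-3/2}+2R^{-1/2}\le3\eta^2.\qedhere
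\]
\end{proof}

At most $\eta^{-4}d^2\le\eta^{12}dn$ edges are longer than $\eta^2$. By Proposition~\ref{densi}, at least $dn/4$ edges of $G-T$ therefore have length at most $\eta^2$. These edges contain a subgraph $F$ of minimum degree at least $d/4$. Fix $z\in V(F)$. The vertices within two steps of $z$ in $F$ span at least $\frac12(d/4)^2>\eta^2d^2$ edges, so by local sparsity there are more than $N$ of them. They lie within distance $2\eta^2$ of $z$. By Claim~\ref{grow}, more than $n/2$ vertices lie within distance $5\eta^2$ of $z$.

Let $X$ be the set of vertices of $G-T$ at distance more than $8\eta^2$ from $z$. No vertex is both within $5\eta^2$ of $z$ and within $3\eta^2$ of $X$, so Claim~\ref{grow} forces $|X|<N$. Any two vertices outside $T\cup X$ are at distance at most $16\eta^2$, by the triangle inequality through $z$.
\end{proof}

\end{document}
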